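\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\Prob{{\rm Prob}}
\def\Hone{{\mathbb H}}
\def\two{\Rightarrow}

\title{A short proof of the logarithmic law for the lowest crossing
in 2D critical percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Consider critical site percolation on the triangular lattice in a
half-plane, and let $R$ be the lowest occupied path passing over a
boundary segment of length $n$. Van den Berg and J\'arai showed that
$R$ comes within distance $m$ of the segment with probability of order
$1/\log(n/m)$, uniformly in $1 \le m \le n/2$. We give a short,
self-contained proof. The upper bound, which is the difficult half, is
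obtained without conditioning on $R$. Instead, inclusion--exclusion and
the FKG inequality show that a normalised hitting probability satisfies
$q(2L) \le q(L) - c\,q(L)^2$.
\end{abstract}

\section{Introduction}
In critical planar percolation, the lowest crossing over a boundary
segment only barely avoids that segment. Van den Berg and
J\'arai~\cite{BJ} made this precise: the probability of a close approach
tends to zero, but at a logarithmic rate. The purpose of this note is to
give a simpler proof of their theorem.

\subsection{Statement of the main result}
Write $(s,t)$ for the site $s + t e^{i\pi/3}$ of the triangular lattice,
where $s,t \in \mathbb Z$, and call $t$ its \emph{height}. Let $\Hone$ be
the set of sites of height at least $0$. The sites of height $0$ form the
\emph{axis}, and we identify them with the integers. The sites
independently receive one of two colours, \emph{occupied} or
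\emph{vacant}, with probability $1/2$ each. Probability and expectation
are denoted by $\Prob$ and $E$.

All paths are self-avoiding and stay in $\Hone$. The letters $c$ and $C$
denote positive, finite absolute constants, which may change from line to
line, and $f \asymp g$ means $cg \le f \le Cg$.

\smallskip\noindent
\emph{The lowest crossing.}
Let $A = 0$, $B = n$ and $AB = \{0,\dots,n\}$. Let $\ell$ be the part of
the axis to the left of $A$, and $r$ the part to the right of $B$. A
\emph{crossing} is an occupied path from $\ell$ to $r$. Almost surely
crossings exist, and one of them, $R$, is the lowest: every crossing lies
on or above it (see~\cite{Grimmett,Kesten}). One may or may not require a
crossing to meet $\ell \cup r$ only at its ends; the proof applies with
either convention.

\begin{theorem}[van den Berg and J\'arai]\label{thm:main}
Uniformly in $1 \le m \le n/2$,
\[ \Prob(\text{\rm the distance between $R$ and $AB$ is less than $m$})
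   \asymp \frac{1}{\log(n/m)}. \]
\end{theorem}

The case $m = 1$, with the graph distance, reads as follows.

\begin{corollary}
For $n \ge 2$ we have $\Prob(R \cap AB \ne \emptyset) \asymp 1/\log n$.
\end{corollary}

\noindent
\emph{Remarks.} \\
(i) The upper bound in~\cite{BJ} is proved by showing that, given one
close approach, the expected number of them is at least logarithmic. This
requires conditioning on the first site where $R$ approaches $AB$, on a
lowest path leading to that site and on a highest path leaving it. The
conditioning is not monotone, and it is controlled by means of a partly
resampled configuration and a shielding vacant path. We replace that whole
argument by Proposition~\ref{prop} below, whose proof involves only
increasing events. The model for it is the quadratic recursion behind
Kolmogorov's estimate that a critical branching process survives $j$
generations with probability of order $1/j$ \cite[Section I.9]{AN}.

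\smallskip\noindent
(ii) The remaining ingredients are known, and we prove them to keep the
paper self-contained. Gluing with two half-circuits (Lemma~\ref{lem:glue})
is standard and is also used in~\cite{BJ}. Lemma~\ref{lem:rho} appears
in~\cite{BJ} and in Lawler, Schramm and Werner~\cite[Lemma A.1]{LSW}. We
adapt the latter proof, which uses colour switching~\cite{ADA}. The
one-arm estimate near $A$ and $B$, and the second moment method for the
lower bound, are taken from~\cite{BJ}. We apply the second moment method
only away from $A$ and $B$, so the three cases treated there reduce to one.

\smallskip\noindent
(iii) Continuum analogues of Theorem~\ref{thm:main} were obtained by
Schramm and Zhou~\cite{SZ} for $\text{SLE}_4$, and by Wang and
Wu~\cite{WW} for $\text{SLE}_\kappa(\kappa/2-2)$. Their upper bounds come
from stopping a supermartingale at the first close approach. We make no use
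of SLE or of conformal invariance.

\subsection{Notation, definitions and key ingredients}
Let $|u-v|$ be the graph distance between $u$ and $v$. Note that
$|(s,t)| \ge \max(|s|,t)$, with equality if $s = 0$. For a site $x$ on the
axis and an integer $k \ge 1$ put
\[ H_k(x) = \{ u \in \Hone : |u-x| < k \}, \qquad
   S_k(x) = \{ u \in \Hone : |u-x| = k \}. \]
Let $F_k(x)$ be the event that $H_{2k}(x) \setminus H_k(x)$ contains an
occupied \emph{half-circuit}, that is, a path joining the axis on the left
of $x$ to the axis on the right of $x$. The argument $x$ is omitted when it
is $0$.

For sets of sites $U$ and $V$, we write $U \two V$ if there are two
disjoint occupied paths from $U$ to $V$. For a single site $z \notin V$, we
write $z \two V$ if there are two occupied paths from $z$ to $V$ that have
only $z$ in common. Finally, let
\[ D(W,V) = \{ z \two V \text{ for some } z \in W \}. \]
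All these events are increasing. We use four classical results; see
\cite{Grimmett,Kesten} for the first three and \cite[Section 3.3]{Diestel}
for the last.

\begin{itemize}
\item \emph{FKG.} Increasing events are positively correlated.
\item \emph{BK.} The probability that two given sets are joined by $i$
disjoint occupied paths is at most the $i$-th power of the probability that
they are joined by one.
\item \emph{RSW.} A lattice parallelogram is crossed in a given direction
by a path of a given colour with a probability that is bounded below in
terms of its aspect ratio only. The usual consequences are that
$\Prob(F_k) \ge c$, and that for some $\mu > 0$
\begin{equation}\label{eq:onearm}
 \Prob(\text{an occupied path joins $S_k$ to $S_N$}) \le C (k/N)^{\mu},
 \qquad 1 \le k \le N.
\end{equation}
\item \emph{Menger's theorem.} Let $U$ be a set or a site. Then $U \two V$
if and only if an occupied path from $U$ to $V$ remains after the removal
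of any one site (other than $U$ itself, when $U$ is a site).
\end{itemize}

The first lemma allows us to extend pairs of paths.

\begin{lemma}\label{lem:glue}
Let $k \ge 1$, and let $V$ be a set disjoint from $H_{4k}$.
\begin{enumerate}
\item[(i)] If $U$ is a site, or a set of sites, within distance $k$ of the
origin, then
\[ \{ U \two S_{4k} \} \cap F_k \cap F_{2k} \cap \{ S_k \two V \}
   \subset \{ U \two V \}. \]
\item[(ii)] If $W \subset H_k$, then
$\Prob(D(W,V)) \ge c\, \Prob(D(W,S_{4k}))\, \Prob(S_k \two V)$.
\end{enumerate}
\end{lemma}

The second lemma concerns $\rho(N,k) = \Prob(S_k \two S_N)$. The event
here depends only on the sites $u$ with $k \le |u| \le N$.

\begin{lemma}\label{lem:rho}
Uniformly in $1 \le k \le N$, we have $\rho(N,k) \asymp k/N$.
\end{lemma}

Now fix an integer $m \ge 1$. For $L \ge m$ let
\[ W_L(x) = \bigcup_{x \le y < x+L} H_m(y), \qquad
   b(L) = \Prob\bigl( D(W_L(0), S_{8L}) \bigr). \]
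Thus $W_L(x)$ is the $m$-neighbourhood of an interval of $L$ sites on the
axis. A union bound based on Lemma~\ref{lem:rho} gives only $b(L) \le C$.
The main step is to gain a logarithm over this.

\begin{proposition}\label{prop}
Uniformly in $m \ge 1$ and $j \ge 0$, we have $b(2^j m) \le C/(j+1)$.
\end{proposition}

\subsection{Outline}
The two lemmas are proved in Subsection~\ref{ss:lemmas}.
Subsection~\ref{ss:prop} contains the new argument, the proof of
Proposition~\ref{prop}. Both bounds of Theorem~\ref{thm:main} are derived
in Subsection~\ref{ss:thm}.

\section{Proofs}

\subsection{Proof of Lemmas~\ref{lem:glue} and~\ref{lem:rho}}
\label{ss:lemmas}

\emph{Proof of Lemma~\ref{lem:glue}.}
Suppose that the four events on the left side of (i) occur. They provide
two paths from $U$ to $S_{4k}$, two half-circuits, and two paths from $S_k$
to $V$. Remove one site, other than $U$ if $U$ is a site. At least one
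member of each of the three pairs survives. Both surviving paths traverse
$H_{4k} \setminus H_k$, so both meet the surviving half-circuit. Hence $U$
is still joined to $V$, and Menger's theorem gives (i).

For (ii), take the union of (i) over the sites $U \in W$, and apply FKG and
RSW. \qed

\medskip\noindent
\emph{Proof of Lemma~\ref{lem:rho}.}
Let $\sigma(N) = \Prob(\{0,1\} \two S_N)$ for $N \ge 1$, and
$\sigma(0) = 1$. We first show that $\sigma(N) \asymp 1/N$ for $N \ge 1$.

Consider only the sites $u$ with $|u| \le 2N$. For $-N \le x < N$, let
$P_x$ be the event that $x$ is joined to $S_{2N}$ by an occupied path and
$x+1$ is joined to $S_{2N}$ by a vacant path. Condition on the leftmost
occupied path from $x$ to $S_{2N}$. The sites to its right remain
independent and unbiased. They contain a vacant path from $x+1$ to $S_{2N}$
exactly when $P_x$ occurs, and an occupied one exactly when
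$\{x,x+1\} \two S_{2N}$. These two events therefore have the same
probability, and translating $x$ to the origin gives
\begin{equation}\label{eq:switch}
 \sigma(3N) \le \Prob(P_x) \le \sigma(N).
\end{equation}

Let $Y$ be the number of events $P_x$ that occur. By planar duality, $P_x$
occurs if and only if $x$ is the rightmost axis site of an occupied cluster
that meets $S_{2N}$. So $Y \ge i$ requires $i$ disjoint occupied paths from
$[-N,N]$ to $S_{2N}$. A vacant half-circuit in $H_{2N} \setminus H_N$
excludes even one such path, and so $\Prob(Y \ge i) \le (1-c)^i$ by RSW and
BK. On the other hand, $Y \ge 1$ if $S_{2N}$ is joined to $[-N,-1]$ by an
occupied path and to $[1,N]$ by a vacant path. This has probability at
least $c$, by RSW in the disjoint parallelograms $[-N,-1] \times [0,2N]$
and $[1,N] \times [0,2N]$. Thus $EY \asymp 1$. Summing~\eqref{eq:switch}
over $x$ and using the monotonicity of $\sigma$, we obtain
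$\sigma(N) \asymp 1/N$.

By independence, $\sigma(N) \le \sigma(k-1)\, \rho(N,k)$, which gives
$\rho(N,k) \ge ck/N$. If $N \ge 4k$, then Lemma~\ref{lem:glue}(i) with
$U = \{0,1\}$, together with FKG and RSW, yields
$\sigma(N) \ge c\, \sigma(4k)\, \rho(N,k)$. Hence $\rho(N,k) \le Ck/N$.
For $N < 4k$ this last bound is trivial. \qed

\subsection{Proof of Proposition~\ref{prop}}
\label{ss:prop}

The idea is to double the interval while keeping the target fixed. If one
half of the interval has a site with two long arms, then a site in the
other half needs only two short arms, since it can borrow the long ones.
This makes the two halves overlap, so doubling the interval less than
doubles the probability. We take a horizontal line as the target, so that
the two halves have exactly the same probability.

We may assume $j \ge 1$. Let $N = 2^{j+3} m$, let $T$ be the set of sites
of height $N$, and for $L = m, 2m, \dots, 2^j m$ put
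\[ a(L) = \Prob\bigl( D(W_L(0),T) \bigr) > 0, \qquad
   q(L) = \frac{N}{L}\, a(L). \]
Fix $L \le 2^{j-1} m$ in this list, and write
\[ D^- = D(W_L(-L),T), \qquad D^+ = D(W_L(0),T). \]
The union of $W_L(-L)$ and $W_L(0)$ is $W_{2L}(-L)$. Since $T$ is invariant
under horizontal translations,
\begin{equation}\label{eq:incl-excl}
 a(2L) = \Prob(D^- \cup D^+) = 2a(L) - \Prob(D^- \cap D^+).
\end{equation}

Both $W_L(-L)$ and $W_L(0)$ lie in $H_{2L}$. In particular, $D^-$ implies
$S_{2L} \two T$. Hence Lemma~\ref{lem:glue}(i), with $k = 2L$ and $U$
ranging over the sites of $W_L(0)$, shows that
\[ D(W_L(0),S_{8L}) \cap F_{2L} \cap F_{4L} \cap D^-
   \subset D^- \cap D^+. \]
The four events on the left are increasing, so by FKG and RSW
\begin{equation}\label{eq:overlap}
 \Prob(D^- \cap D^+) \ge c\, a(L)\, b(L).
\end{equation}

Next, $D^+$ implies the two independent events $D(W_L(0),S_{8L})$ and
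$S_{8L+1} \two S_N$. By Lemma~\ref{lem:rho} we get
$a(L) \le C\, b(L)\, L/N$, that is,
\begin{equation}\label{eq:bq}
 b(L) \ge c\, q(L).
\end{equation}
Insert \eqref{eq:overlap} and \eqref{eq:bq} into \eqref{eq:incl-excl}, and
multiply by $N/(2L)$. The result is
\[ q(2L) \le q(L) - c\, q(L)^2. \]
Dividing by $q(L)\,q(2L)$ and using $q(2L) \le q(L)$, we find that
$1/q(2L) \ge 1/q(L) + c$. After $j$ doublings, $1/q(2^j m) \ge cj$.

Finally, take $L = 2^j m = N/8$, so that $a(L) = q(L)/8 \le C/j$. By RSW,
with probability at least $c$ both $[-L,-1] \times [0,8L]$ and
$[1,L] \times [0,8L]$ are crossed from bottom to top by occupied paths.
Thus $\Prob(S_{2L} \two T) \ge c$, and Lemma~\ref{lem:glue}(ii) with
$k = 2L$ gives $b(L) \le C a(L) \le C/j$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}
\label{ss:thm}

For integers $1 \le m \le n$ and $x \in AB$, let $M_x$ be the event that
$R$ meets $H_m(x)$, and let $f(n,m) = \Prob(\bigcup_{x \in AB} M_x)$. We
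show that
\[ f(n,m) \asymp \frac{1}{\log(2n/m)}. \]
This proves the theorem for all real $m \in [1,n/2]$, with either the graph
distance or the Euclidean distance. Indeed, the probability in the theorem
lies between $f(n,\lfloor m \rfloor)$ and $f(n,\lceil 2m \rceil)$.

\medskip\noindent
\emph{The upper bound.}
By reflection symmetry it is enough to consider the union of the $M_x$ with
$0 \le x \le n/2$. Let $h$ be the largest integer with $2^h m \le n$. Cover
$[0,n/2]$ by $[0,8m)$ and by those intervals $[x,x+L)$ for which
\[ L = 2^j m \ \ (j \ge 0), \qquad x \in \{8L, 9L, \dots, 15L\}, \qquad
   x \le n/2. \]
Only values $j \le h$ occur, each for at most eight intervals.

Suppose that $R$ meets $W_L(x)$ for one of these intervals. The ends of $R$
are at distance more than $8L$ from $x$, so $D(W_L(x),S_{8L}(x))$ occurs.
This event has probability $b(L)$ and depends only on sites in $H_{24L}$.
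If $24L \le n$, then $R$ also contains a path from $S_{24L}$ to $S_n$, and
the existence of such an occupied path depends only on sites outside
$H_{24L}$. By Proposition~\ref{prop} and~\eqref{eq:onearm},
\[ \Prob(R \text{ meets } W_L(x)) \le C\, b(L)\, (L/n)^\mu
   \le \frac{C\, 2^{-\mu(h-j)}}{j+1}. \]
If $24L > n$, the same bound follows from the first event alone. Similarly,
\eqref{eq:onearm} shows that $R$ meets $W_{8m}(0) \subset H_{9m}$ with
probability at most $C\,2^{-\mu h}$. Since $h+1 \le (j+1)(h-j+1)$, we
conclude that
\[ f(n,m) \le C \sum_{j=0}^{h} \frac{2^{-\mu(h-j)}}{j+1}
   \le \frac{C}{h+1} \sum_{i \ge 0} (i+1)\, 2^{-\mu i}
   \le \frac{C}{\log(2n/m)}. \]

\medskip\noindent
\emph{The lower bound.}
We first check that
\begin{equation}\label{eq:first}
 \Prob(M_x) \ge c\, m/n \qquad \text{for all } x \in AB.
\end{equation}
An occupied left-right crossing of $[-4m,4m] \times [0,m-1]$ passes through
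a site $z = (0,t) \in H_m$, and this site satisfies $z \two S_{4m}$. So
$\Prob(D(H_m,S_{4m})) \ge c$ by RSW. Lemmas~\ref{lem:glue}(ii)
and~\ref{lem:rho} then give $\Prob(D(H_m,S_{4n})) \ge cm/n$. By FKG and
RSW, \eqref{eq:first} will follow once we show that
\[ D(H_m(x),S_{4n}(x)) \cap F_{2n}(x) \subset M_x. \]
Suppose that the left side occurs, and choose $z \in H_m(x)$ with
$z \two S_{4n}(x)$. The half-circuit joins $\ell$ to $r$, so $R$ and the
region below it lie in $H_{4n}(x)$. If $R$ missed the connected set
$H_m(x)$, which contains $x \in AB$, then $z$ would lie strictly below $R$.
The two paths from $z$, stopped on first meeting $R$, would form a detour
below $R$ between two distinct sites of $R$. This is impossible, since $R$
is the lowest crossing. Thus \eqref{eq:first} holds.

If $n < 18m$, then \eqref{eq:first} is already the required bound.
Otherwise, let $J$ be the set of multiples of $3m$ in $[n/3,n/2]$, and let
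$X$ be the number of $x \in J$ for which $M_x$ occurs. Then
$|J| \asymp n/m$, so $EX \ge c$.

For $x \in J$, both ends of $R$ are at distance more than $x$ from the site
$x$. Hence $\Prob(M_x) \le \rho(x,m) \le Cm/n$. Now let $x < y$ be in $J$
and put $d = y-x$, so that $3m \le d \le x/2$. On $M_x \cap M_y$, the path
$R$ provides the three events
\[ S_m(x) \two S_{d/3}(x), \qquad S_m(y) \two S_{d/3}(y), \qquad
   S_{2d}(x) \two S_x(x). \]
They depend on disjoint sets of sites. By Lemma~\ref{lem:rho},
\[ \Prob(M_x \cap M_y) \le C \Bigl( \frac{m}{d} \Bigr)^2 \frac{d}{n}
   = C\, \frac{m}{n} \cdot \frac{m}{d}. \]
As $d$ is a multiple of $3m$, summing over $x$ and $y$ gives
\[ EX^2 \le C\, |J|\, \frac{m}{n}
   \Bigl( 1 + \sum_{i=1}^{|J|} \frac{1}{i} \Bigr) \le C \log(2n/m). \]
By the Cauchy--Schwarz inequality,
\[ f(n,m) \ge \Prob(X \ge 1) \ge \frac{(EX)^2}{EX^2}
   \ge \frac{c}{\log(2n/m)}. \]
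This completes the proof. \qed

\end{document}
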